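\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\def\A{{\mathbb A}}
\def\F{{\mathbb F}}
\def\G{{\mathbb G}}
\def\O{{\mathscr O}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\m{{\mathfrak m}}
\def\alg{{\rm alg}}
\def\sep{{\rm sep}}
\def\et{{\rm et}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Curves that change genus]{The Brauer--Manin obstruction for curves that change genus}
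\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study rational points on regular projective curves over global fields of positive characteristic. We prove that if such a curve is not smooth, then its Brauer--Manin set is equal to its set of rational points. No assumption is made on the genus, on isotriviality, or on Tate--Shafarevich groups. The main step is a construction of unramified Brauer classes from the Jacobian ideal of a non-smooth point. We also give an explicit counterexample to the Hasse principle which is explained by these classes.
\end{abstract}

\maketitle

\section{Introduction}

A \textit{global function field} is the function field $K$ of a curve over a finite field. Let $p$ be its characteristic and $\A_K$ its ring of adeles. In this article, a \textit{curve} over $K$ is a projective and geometrically integral $K$-scheme of dimension one. The \textit{Brauer--Manin set} of a curve $X$ is
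\[
X(\A_K)^{\Br}:=\Big\{(x_v)\in\prod_v X(K_v)\ \Big|\ \sum_v\inv_v\alpha(x_v)=0\text{ for all }\alpha\in\Br(X)\Big\}.
\]
It contains $X(K)$. A problem going back to Scharaschkin and Skorobogatov asks whether this set accounts for the rational points of a curve; see \cite{Poonen, PV, Stoll}. For smooth curves of genus at least $2$ over $K$, we recall the following results.
\begin{enumerate}
\item Poonen and Voloch \cite{PV} proved $X(\A_K)^{\Br}=X(K)$ when the Jacobian has no non-zero isotrivial quotient and has only finitely many $p$-power torsion points over $K^{\sep}$.
\item Creutz and Voloch proved the same equality whenever $X$ is not isotrivial \cite[Theorem 1.1]{CV}. They obtained partial results for constant curves in \cite{CVconstant}.
\end{enumerate}

Since $K$ is imperfect, the normal projective model of a function field in one variable over $K$ is regular, but it need not be smooth. The \textit{geometric genus} of a regular curve $X$ is the genus of the normalization of $X_{K^{\alg}}$. It is smaller than $\dim_K H^1(X,\O_X)$ exactly when $X$ is not smooth. In this case one says that $X$ \textit{changes genus}; see \cite{Tate}. Such a curve has only finitely many rational points, even if its geometric genus is $0$ or $1$ \cite{Voloch, Jeong}. Thus the problem makes sense for all these curves. As far as we know, it has been considered only for smooth ones.

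Our main theorem solves it for every curve that changes genus.

\begin{thm}\label{Main1}
Let $X$ be a regular curve over a global function field $K$. Assume that $X$ is not smooth over $K$. Then
\[ X(\A_K)^{\Br}=X(K). \]
If the geometric genus of $X$ is $0$, then the $p$-primary subgroup of $\Br(X)$ already cuts out $X(K)$.
\end{thm}

\begin{rem}
Suppose that the normalization of $X_{K^{\alg}}$ is non-isotrivial of genus at least $2$. Then Theorem \ref{Main1} can also be deduced from \cite[Theorem 1.1]{CV}, by a relative Frobenius morphism. The new cases are those in which this normalization is rational, of genus $1$, or isotrivial. Our method needs a non-smooth point, and it says nothing about smooth isotrivial curves.
\end{rem}

Together with \cite[Theorem 1.1]{CV}, we obtain the following.

\begin{cor}
Let $X$ be a regular curve over $K$ with $\dim_K H^1(X,\O_X)\geq2$. Then $X(\A_K)^{\Br}=X(K)$, except possibly when $X$ is both smooth and isotrivial.
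\end{cor}

Most of the obstruction comes from one explicit family of cyclic algebras. Throughout, we fix $t\in K\setminus K^p$. For a field $E$ of characteristic $p$ and $a\in E$, $b\in E^\times$, we write $[a,b)\in\Br(E)$ for the class of the cyclic algebra defined by the equation $z^p-z=a$ and the element $b$.

\begin{thm}\label{Main2}
Let $X$ be as in Theorem \ref{Main1}. There exists a non-constant function $f\in K(X)$, with no pole at any point of any $X(K_v)$, which satisfies the following conditions:
\begin{enumerate}
\item For every $\lambda\in K$, the class $[\lambda f,t)\in\Br(K(X))$ lies in $\Br(X)$.
\item An adelic point $(x_v)$ is orthogonal to all these classes if and only if there is an element $c\in K$ with $f(x_v)=c$ for every $v$.
\item Only finitely many elements $c\in K$ occur in this way.
\end{enumerate}
\end{thm}

\begin{rem}
For affine varieties, Harari and Voloch \cite{HV} showed that the Artin--Schreier coverings defined by regular functions detect rational points. On a projective curve a non-constant function has poles, and the associated Brauer classes are in general ramified there. The point is that $dt$ vanishes at a non-smooth point, which allows certain poles of arbitrarily large order. The vanishing of a differential of the base along the non-smooth locus of a fibration is also used by Bernasconi and Valloni \cite{BV}, who construct Brauer--Manin obstructions on Raynaud surfaces. Assertion (3) recovers the finiteness theorem of \cite{Voloch, Jeong}.
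\end{rem}

The plan of the article is the following. In Section \ref{Section:Jacobian}, we describe a regular curve near a non-smooth point. In Section \ref{Section:Brauer}, we collect the facts on Brauer groups and duality that we need. In Section \ref{Section:Key}, we prove the key lemma, from which Theorem \ref{Main2} follows. In Section \ref{Section:Finite}, we treat adelic points which take only finitely many values. The main theorems are proved in Section \ref{Section:Proof}, and Section \ref{Section:Example} contains an example.

\section{Jacobian ideals of regular curves}\label{Section:Jacobian}

Let $X$ be a regular curve over $K$, let $Q\in X$ be a closed point, and let $\m$ be the maximal ideal of $R:=\O_{X,Q}$. The \textit{Jacobian ideal} at $Q$ is the first Fitting ideal of $\Omega^1_{R/K}$. It is the unit ideal if and only if $X$ is smooth at $Q$; see \cite[Section 3]{Schroeer} and \cite[Section 4]{IIL}. We write $\Omega^1_R$ for the module of differentials over $\F_p$.

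The residue field of a non-smooth point is inseparable over $K$ by \cite[Proposition 3.2]{Schroeer}. We need this in a slightly more precise form.

\begin{lem}\label{Lemma:Jacobian}
Assume that $X$ is not smooth at $Q$.
\begin{enumerate}
\item We have $dt\in\m\,\Omega^1_R$.
\item There exists $g\in R$ with $t-g^p\in\m^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The ring $R$ is a local ring of a smooth surface over $\F_p$. Hence $\Omega^1_R$ is free of rank $2$. Since $\Omega^1_K=K\,dt$, we have $\Omega^1_{R/K}=\Omega^1_R/R\,dt$. Thus the Jacobian ideal is generated by the two coordinates of $dt$, and both of them lie in $\m$.

(2) Put $\kappa:=R/\m$. Since $\F_p$ is perfect, the sequence
\[ 0\to\m/\m^2\to\Omega^1_R\otimes_R\kappa\to\Omega^1_\kappa\to0 \]
is exact. By (1), we have $dt=0$ in $\Omega^1_\kappa$. Therefore $t$ is a $p$-th power in $\kappa$, and we can choose $g\in R$ with $t-g^p\in\m$. The image of $t-g^p$ in the middle term is $dt=0$. It follows that $t-g^p\in\m^2$.
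\end{proof}

For every place $v$, the extension $K_v/K$ is separable, so $t\notin K_v^p$. By Lemma \ref{Lemma:Jacobian} (2), no point of $X(K_v)$ lies over a non-smooth point of $X$.

\section{Brauer groups and duality}\label{Section:Brauer}

The results of this section are well-known.

\subsection{Differential forms and cyclic algebras}

For a field $E$ of characteristic $p$, there is an additive map
\[ \beta\colon\Omega^1_E\to\Br(E),\qquad a\,\frac{db}{b}\mapsto[a,b). \]
It vanishes on exact forms and on the forms $(a^p-a)\,db/b$; see \cite[Theorem 9.2.4]{GS}. For a regular curve $X$ over $K$, we have
\begin{equation}\label{Eq:Unramified}
\Br(X)=\bigcap_{Q}\Br(\O_{X,Q})\subset\Br(K(X)),
\end{equation}
where $Q$ runs over the closed points; see \cite[Section 3.7]{CTS}.

\begin{lem}\label{Lemma:Symbols}
Let $X$ be a regular curve over $K$.
\begin{enumerate}
\item For $R=\O_{X,Q}$, we have $\beta(\Omega^1_R)\subset\Br(R)$.
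\item For every $\lambda\in K$ and $j\geq0$, there exists $\mu\in K$ such that $[\lambda a^{p^j},t)=[\mu a,t)$ for all $a\in K(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The local ring $R$ is additively generated by its units. Hence $\Omega^1_R$ is additively generated by the forms $a\,db/b$ with $a\in R$ and $b\in R^\times$. The cyclic algebra defined by such a pair is an Azumaya algebra over $R$.

(2) By induction, we may assume $j=1$. Write $\lambda=\sum_{i=0}^{p-1}t^i\lambda_i^p$ with $\lambda_i\in K$. For $i\neq0$, the form $t^i(\lambda_ia)^p\,dt/t$ is exact. Thus $[\lambda a^p,t)=[(\lambda_0a)^p,t)=[\lambda_0a,t)$.
\end{proof}

\subsection{Global duality}

Let $\O_v\subset K_v$ be the valuation ring, $\m_v$ its maximal ideal, and $\F_v$ its residue field. We identify $\frac1p\Z/\Z$ with $\F_p$. Schmid's formula \cite[Chapter XIV, Section 5]{SerreLocal} states that
\begin{equation}\label{Eq:Schmid}
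\inv_v\,[a,t)=\Tr_{\F_v/\F_p}\Res_v\Big(a\,\frac{dt}{t}\Big)\qquad(a\in K_v).
\end{equation}
The sum of the right hand sides over all $v$ is a non-trivial character $\psi\colon\A_K/K\to\F_p$. By the self-duality of the adeles \cite[Chapter IV, Section 2]{Weil}, we have
\begin{equation}\label{Eq:SelfDual}
\{\,a\in\A_K\mid\psi(\lambda a)=0\text{ for all }\lambda\in K\,\}=K.
\end{equation}

Cohomology of group schemes is taken in the fppf topology. Let $G$ be a finite commutative group scheme over $K$ with Cartier dual $G^D$. By the Poitou--Tate theorem \cite{Cesnavicius}, an element of the restricted product of the groups $H^1(K_v,G)$ comes from $H^1(K,G)$ if and only if it is orthogonal to $H^1(K,G^D)$.

\begin{lem}\label{Lemma:Descent}
Let $X$ be a regular curve over $K$. Let $(x_v)\in X(\A_K)^{\Br}$, and assume that all $x_v$ belong to one finite subset of $X(K)$. Then, for every $\tau\in H^1(X,G)$, there exists $\xi\in H^1(K,G)$ whose localization at every place $v$ is $\tau(x_v)$.
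\end{lem}

\begin{proof}
The family $(\tau(x_v))$ is made up from finitely many global classes, so it lies in the restricted product. It is orthogonal to every $\chi\in H^1(K,G^D)$ because $\tau\cup\chi\in\Br(X)$.
\end{proof}

\begin{lem}\label{Lemma:Connected}
If $G$ is connected, then $H^1(K,G)\to H^1(K_v,G)$ is injective for every place $v$.
\end{lem}

\begin{proof}
A $G$-torsor has only one point, and its residue field is purely inseparable over $K$. If this field embeds into $K_v$, then it is equal to $K$.
\end{proof}

\section{The key lemma}\label{Section:Key}

In this section, $X$ is a regular curve over $K$ which is not smooth.

\begin{defn}
A non-constant function $f\in K(X)$ is \textit{admissible} if every pole $Q$ of $f$ satisfies the following conditions:
\begin{enumerate}
\item $X$ is not smooth at $Q$.
\item There are a uniformizer $\pi$ at $Q$ and elements $c_0,\ldots,c_r\in K$ such that
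\[ f-\sum_{j=0}^{r}c_j\,\pi^{-p^j}\in\O_{X,Q}. \]
\end{enumerate}
\end{defn}

By Section \ref{Section:Jacobian}, an admissible function defines a continuous map $X(K_v)\to K_v$ for every $v$.

\begin{lem}\label{KeyLemma}
Admissible functions exist. Every admissible function $f$ satisfies the following conditions:
\begin{enumerate}
\item $[\lambda f,t)\in\Br(X)$ for every $\lambda\in K$.
\item $f(X(K_v))\subset\O_v$ for all but finitely many places $v$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a non-smooth point $Q$ and a uniformizer $\pi$ at $Q$. Put $r:=\dim_KH^1(X,\O_X)$. We have an exact sequence
\[ H^0(X\setminus\{Q\},\O_X)\to K(X)/\O_{X,Q}\to H^1(X,\O_X). \]
The $r+1$ elements $\pi^{-1},\pi^{-p},\ldots,\pi^{-p^r}$ of the middle term are linearly independent over $K$. Hence a non-zero linear combination of them is the polar part of a function which is regular outside $Q$. This function is admissible.

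Now let $f$ be any admissible function.

(1) By \eqref{Eq:Unramified}, it is enough to show that $[\lambda f,t)\in\Br(R)$ for every local ring $R=\O_{X,Q}$. If $f\in R$, this follows from Lemma \ref{Lemma:Symbols} (1). If $Q$ is a pole, we write $f=h+\sum_jc_j\pi^{-p^j}$ with $h\in R$. By Lemma \ref{Lemma:Symbols} (2), there exists $\mu\in K$ with
\[
[\lambda f,t)=[\lambda h,t)+[\mu\pi^{-1},t)=\beta\Big(\frac{\lambda h}{t}\,dt+\frac{\mu}{t}\cdot\frac{dt}{\pi}\Big).
\]
We have $dt/\pi\in\Omega^1_R$ by Lemma \ref{Lemma:Jacobian} (1). Hence this class lies in $\Br(R)$ by Lemma \ref{Lemma:Symbols} (1).

(2) Put $u:=1/f$, and let $B$ be the integral closure of $K[u]_{(u)}$ in $K(X)$. This is the semi-local ring of $X$ at the poles of $f$, and it is a principal ideal domain. Let $\varpi$ be a generator of its Jacobson radical. By Lemma \ref{Lemma:Jacobian} (2) and the Chinese remainder theorem, there are $g,h,e\in B$ and $n\geq1$ such that
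\[ t-g^p=\varpi^2h,\qquad\varpi^n=ue. \]

Each of $g,h,e,\varpi$ satisfies a monic equation over $K[u]_{(u)}$. We write the coefficients of these four equations as quotients of polynomials in $u$, with denominators of constant term $1$. Let $S$ be a finite set of places such that, for $v\notin S$, all these polynomials lie in $\O_v[u]$ and $dt$ has neither a zero nor a pole at $v$.

Assume that $v\notin S$ and that $x\in X(K_v)$ satisfies $f(x)\notin\O_v$. Then $u(x)\in\m_v$, so the denominators take values in $\O_v^\times$ at $x$. Therefore $g,h,e,\varpi$ are regular at $x$, and their values lie in $\O_v$. The equality $\varpi^n=ue$ gives $\varpi(x)\in\m_v$. Hence
\[ t-g(x)^p\in\m_v^2. \]
Differentiating, we see that $dt$ vanishes at $v$. This contradicts the choice of $S$.
\end{proof}

\section{Adelic points with finitely many values}\label{Section:Finite}

An admissible function confines a point of the Brauer--Manin set to one of its fibers. It remains to show that such a point cannot move inside this fiber as the place varies.

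\begin{prop}\label{Prop:Finite}
Let $X$ be a regular curve over $K$ which is not smooth. Let $(x_v)\in X(\A_K)^{\Br}$, and assume that all $x_v$ belong to one finite subset of $X(K)$. Then $x_v$ is independent of $v$.
\end{prop}

We distinguish two cases according to the geometric genus.

\subsection{Geometric genus zero}

In this case, we separate rational points by torsors under connected group schemes.

\begin{lem}\label{Lemma:Separate}
Let $X$ be a regular curve over $K$ of geometric genus $0$ which is not smooth. Let $P,P'\in X(K)$ be distinct. Then there exist a connected finite commutative group scheme $G$ over $K$ and $\tau\in H^1(X,G)$ such that $\tau(P)\neq\tau(P')$.
\end{lem}

\begin{proof}
Let $X'$ be the curve obtained by gluing $P$ and $P'$ to a node. We put $J:=\Pic^0_{X/K}$ and $J'':=\Pic^0_{X'/K}$. These are smooth connected groups, and there is an exact sequence
\[ 1\to\G_m\to J''\to J\to1. \]
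The normalization $\P^1\to X_{K^{\alg}}$ is bijective, because $\P^1$ is purely inseparable over the normal curve $X_{K^{\sep}}$. Hence $J$ is unipotent; see \cite[Section 9.2]{BLR}. Thus, over $K^{\alg}$, the sequence has a unique splitting $s$. The corresponding character $\chi\colon J''_{K^{\alg}}\to\G_m$ is the pull-back of line bundles to the nodal curve obtained from $\P^1$ by gluing $P$ and $P'$.

Let $J_n\subset J$ be the kernel of the $n$-th relative Frobenius morphism. It is unipotent, so $J_n^D$ is connected. For $Y=X$ or $X'$, which has a rational point, there is a natural isomorphism
\[ H^1(Y,J_n^D)/H^1(K,J_n^D)\cong\Hom(J_n,\Pic_{Y/K}); \]
see \cite[Proposition 6.2.1]{Raynaud}. Choose $\tau_n\in H^1(X,J_n^D)$ corresponding to the inclusion of $J_n$.

Assume that $\tau_n(P)=\tau_n(P')$ for every $n$. Gluing the two fibers, we see that $\tau_n$ descends to $X'$. Thus the inclusion lifts to a homomorphism $s_n\colon J_n\to J''$ over $K$. Since $J_n$ has no non-trivial characters over $K^{\alg}$, the homomorphism $s_n$ is the restriction of $s$.

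It follows that $s$ is defined over $K$. Indeed, let $(e_i)$ be a basis of $K^{\alg}$ over $K$ with $e_0=1$. For $h\in K[J'']$, write $s^*h=\sum_ie_ih_i$ with $h_i\in K[J]$. For $i\neq0$, the function $h_i$ vanishes on every $J_n$. It is therefore zero by Krull's intersection theorem.

Consequently, $\chi$ is defined over $K$. Choose $y\in X(K^{\sep})$ different from $P$ and $P'$. Then
\[ x\mapsto\chi\big(\O_{X'}(x-y)\big) \]
is a rational function on $X_{K^{\sep}}$. On $\P^1$, it is a cross-ratio of $x,y,P,P'$, so it has degree $1$. Since $X_{K^{\sep}}$ is regular, it is isomorphic to the projective line. This contradicts the assumption that $X$ is not smooth.
\end{proof}

\subsection{Positive geometric genus}

Here we use a statement on finite subsets of abelian varieties. Statements of this kind go back to Stoll \cite{Stoll} over number fields; for function fields, see \cite{PV, CV}. We do not claim the next two lemmas as new. We include proofs because we must allow isotrivial factors.

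Let $A$ be an abelian variety over $K$, and let $\ell$ be a prime, possibly equal to $p$. We put
\[ T:=\varprojlim_nA[\ell^n](K^{\alg}). \]
Then $T/\ell^nT$ is the Galois module of the maximal \'etale quotient of $A[\ell^n]$. We call a place $v$ \textit{good} if $A$ has good reduction $A_v$ with the same $p$-rank as $A$. Almost all places are good. At a good place, $T$ is unramified and is identified with the corresponding Tate module of $A_v$. Hence the eigenvalues of Frobenius on $T$ are algebraic numbers, all of whose complex conjugates have absolute value $|\F_v|^{1/2}$.

\begin{lem}\label{Lemma:Chebotarev}
Let $c_1,\ldots,c_m\in H^1(K,T)$ be non-torsion classes. Then there exists a good place at which all of them have non-zero localization.
\end{lem}

\begin{proof}
Let $\Gamma$ and $N$ be the image and the kernel of the action of $\Gal(K^{\sep}/K)$ on $V:=T\otimes\Q_\ell$. We first show $H^1(\Gamma,V)=0$, following Serre \cite{SerreCongruence}. By \cite[Th\'eor\`eme V.2.4.10]{Lazard}, this group is $H^1(\mathfrak g,V)^\Gamma$, where $\mathfrak g\subset\mathrm{End}(V)$ is the Lie algebra of $\Gamma$. Let $\alpha_i$ be the eigenvalues on $V$ of a Frobenius element at a good place. Its eigenvalues on $\Hom(\mathfrak g,V)$ have the form $\alpha_i\alpha_j/\alpha_k$, and none of them is equal to $1$. This proves the vanishing.

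Thus $H^1(\Gamma,T)$ is a torsion group, and each $c_i$ restricts to a non-zero continuous homomorphism $N\to T$. The kernels of these homomorphisms have infinite index, so they have Haar measure zero. Hence there are $\sigma\in N$ and $n\geq1$ such that $c_i(\sigma)\notin\ell^nT$ for every $i$. Choose a finite Galois extension of $K$ which splits $T/\ell^nT$ and the reductions of all $c_i$. By the Chebotarev density theorem, there is a good place, unramified in this extension, whose Frobenius class contains the image of $\sigma$. This place has the required property.
\end{proof}

\begin{lem}\label{Lemma:Abelian}
Let $P_1,\ldots,P_m\in A(K)$, and let $x_v\in\{P_1,\ldots,P_m\}$ for every place $v$. Assume that, for every $n\geq1$, the Kummer classes of the $x_v$ in $H^1(K_v,A[n])$ are the localizations of one class in $H^1(K,A[n])$. Then $x_v$ is independent of $v$.
\end{lem}

\begin{proof}
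For $E=K$ or $K_v$, we put $H_\ell(E):=\varprojlim_nH^1(E,A[\ell^n])$. The Kummer map
\[ \delta\colon\varprojlim_nA(E)/\ell^nA(E)\to H_\ell(E) \]
is injective with torsion-free cokernel. The Selmer groups of $A$ are finite; see \cite{Milne} for $\ell=p$. Therefore there exists $\xi_\ell\in H_\ell(K)$ whose localization at every $v$ is $\delta(x_v)$.

We claim that $c_j:=\xi_\ell-\delta(P_j)$ is a torsion element for some $j$, which may depend on $\ell$. Let $c_i^{\et}\in H^1(K,T)$ be the image of $c_i$. By Lemma \ref{Lemma:Chebotarev}, there is a good place $v$ at which all the non-torsion classes among the $c_i^{\et}$ are non-zero. Let $j$ be an index with $x_v=P_j$. Then $c_j$ vanishes at $v$, and so $a\,c_j^{\et}=0$ for some integer $a\geq1$.

For every $n$, the image of $a\,c_j$ in $H^1(K,A[\ell^n])$ thus comes from a class $b_n\in H^1(K,A[\ell^n]^0)$, where $A[\ell^n]^0$ is the identity component. The localization of $b_n$ at $v$ lies in the image of
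\[ H^0(K_v,T/\ell^nT)=A_v(\F_v)[\ell^n]. \]
It is therefore killed by $e:=|A_v(\F_v)|$. By Lemma \ref{Lemma:Connected}, we have $e\,b_n=0$ for every $n$. Hence $ea\,c_j=0$, and the claim is proved.

For every place $w$, the group $A(K_w)$ is profinite and has an open pro-$p$ subgroup. Thus the kernel of its map to $H_p(K_w)$ is finite. Applying the claim with $\ell=p$, we see that $x_w-P_j$ is a torsion point for every $w$. After a translation, and after discarding the $P_i$ which do not occur, we may assume that all $P_i$ are torsion points.

Now the claim shows that $\xi_\ell$ is a torsion element for every $\ell$. Since $A(K)$ is finitely generated, we have $\xi_\ell=\delta(R_\ell)$ for some $R_\ell\in A(K)[\ell^\infty]$. The group $A(K_w)[\ell^\infty]$ injects into $H_\ell(K_w)$. Hence the $\ell$-primary part of $x_w$ is equal to $R_\ell$, for all $\ell$ and all $w$.
\end{proof}

\subsection{Proof of Proposition \ref{Prop:Finite}}

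First, assume that the geometric genus is $0$. Suppose that $(x_v)$ takes two distinct values $P$ and $P'$. We choose $G$ and $\tau$ as in Lemma \ref{Lemma:Separate}, and $\xi$ as in Lemma \ref{Lemma:Descent}. Then $\xi$ agrees with $\tau(P)$ at some place and with $\tau(P')$ at another. By Lemma \ref{Lemma:Connected}, we have $\tau(P)=\xi=\tau(P')$, which is a contradiction. Since $G$ has $p$-power order, only $p$-primary Brauer classes were used.

Next, assume that the geometric genus is positive. For a sufficiently large power $q$ of $p$, the normalization $Y$ of the Frobenius twist $X^{(q)}$ is smooth over $K$, and it has positive genus. Since $X$ is normal, the relative Frobenius morphism factors through a radicial morphism $X\to Y$. As $X(K)\neq\emptyset$, we may embed $Y$ into its Jacobian $A$. The resulting morphism $X\to A$ is injective on rational points. We apply Lemma \ref{Lemma:Descent} to the pull-backs of the torsors $n\colon A\to A$. This shows that the images of the $x_v$ satisfy the assumptions of Lemma \ref{Lemma:Abelian}. Hence $x_v$ is independent of $v$. \qed

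\section{Proof of the main theorems}\label{Section:Proof}

\begin{proof}[\bf\em Proof of Theorem \ref{Main2}]
Let $f$ be any admissible function. Assertion (1) is Lemma \ref{KeyLemma} (1). Every $X(K_v)$ is compact. Thus, by Lemma \ref{KeyLemma} (2), the set $C:=\prod_vf(X(K_v))$ is a compact subset of $\A_K$. Let $(x_v)$ be an adelic point and put $a:=(f(x_v))\in C$. By \eqref{Eq:Schmid}, we have
\[ \sum_v\inv_v\,[\lambda f(x_v),t)=\psi(\lambda a)\qquad(\lambda\in K). \]
By \eqref{Eq:SelfDual}, all these sums vanish if and only if $a\in K$. This proves (2). Since $K$ is discrete and closed in $\A_K$, the set $K\cap C$ is finite, which proves (3).
\end{proof}

\begin{proof}[\bf\em Proof of Theorem \ref{Main1}]
Let $(x_v)\in X(\A_K)^{\Br}$. By Theorem \ref{Main2}, there exists $c\in K$ such that every $x_v$ is a point of the finite scheme $Z:=f^{-1}(c)$. The closed point of $Z$ below $x_v$ has a separable residue field over $K$, because this field embeds into $K_v$. Let $L/K$ be a finite Galois extension which splits all the separable residue fields of $Z$.

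The curve $X_L$ is regular and not smooth. Let $(x_w)\in X(\A_L)$ be the image of $(x_v)$. For $\alpha\in\Br(X_L)$, we have
\[ \sum_{w\mid v}\inv_w\alpha(x_w)=\inv_v(\mathrm{cores}_{L/K}\,\alpha)(x_v). \]
Hence $(x_w)$ lies in the Brauer--Manin set of $X_L$. Moreover, every $x_w$ belongs to the finite set $Z(L)$. By Proposition \ref{Prop:Finite}, there is a point $P\in Z(L)$ with $x_w=P$ for every $w$. The values at $P$ of the regular functions on $Z$ lie in $L\cap\A_K=K$, where the intersection is taken in $\A_L$. Therefore $P\in X(K)$, and $(x_v)=P$.

If the geometric genus is $0$, then every Brauer class used in this argument is $p$-primary.
\end{proof}

\section{An example}\label{Section:Example}

We finish with a curve for which the classes of Theorem \ref{Main2} obstruct the Hasse principle. Over $K^{\alg}$, its normalization is a constant curve of genus $1$.

\begin{prop}
Let $p\geq11$ be a prime with $p\equiv3\pmod4$, and let $K:=\F_p(t)$. Put $F(z):=(z^2-1)(z^2-4)$. Let $X$ be the regular projective model of
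\[ y^2=t(t-1)\,F(x^p+t). \]
Then $X(K_v)\neq\emptyset$ for every $v$, but no adelic point is orthogonal to all the classes $[\lambda/y,t)\in\Br(X)$ with $\lambda\in K$. In particular, $X(K)=\emptyset$.
\end{prop}

\begin{proof}
The right hand side is a product of four distinct irreducible polynomials in $x$, and its derivative with respect to $x$ is zero. Hence the affine curve is regular, and its non-smooth points are the four closed points with $y=0$. At each of them, $y$ is a uniformizer. Thus $f:=1/y$ is admissible. The zeros of $f$ are the points at infinity, which are $K_v$-rational if and only if $t(t-1)$ is a square in $K_v$.

First, we find local points.
\begin{enumerate}
\item If $t(t-1)$ is a square in $K_v$, we take a point at infinity. This includes $v=\infty$.
\item Let $v$ be the place $t=a$ with $a\in\{0,1\}$. For $b=\pm1$ and $x=b-a$, the right hand side has leading term $(2a-1)F'(b)(t-a)^2$. We have $F'(\pm1)=\mp6$, and $-1$ is not a square in $\F_p$. Hence the right hand side is a square in $K_v$ for one choice of $b$.
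\item At any other place, $t(t-1)$ reduces to a non-square in $\F_v$. Let $\eta$ be the quadratic character of $\F_v$. Since $|\F_v|\geq11$, Hasse's bound gives
\[ \sum_{z\in\F_v}\eta(F(z))\leq2|\F_v|^{1/2}-1<|\F_v|-4. \]
Thus $F$ takes a non-square value on $\F_v$. Since $x\mapsto x^p+t$ is bijective on $\F_v$, Hensel's lemma gives a point.
\end{enumerate}

Next, we bound $f$. Let $(x,y)$ be an affine point over $K_v$, and let $b\in\F_p$. If $v\neq\infty$, then $v(x^p+t-b)\leq1$ because $dt$ does not vanish at $v$. At most one of the four factors of $F(x^p+t)$ has positive valuation. Hence $v(f)\geq-1$ at the places $t=0,1$, and $v(f)\geq0$ at the other finite places. If $v=\infty$, then $v(x^p+t-b)\leq-1$, and so $v(f)\geq3$. These bounds also hold at the points at infinity, where $f=0$.

Assume that $(x_v)$ is orthogonal to all the classes $[\lambda f,t)$. The proof of Theorem \ref{Main2} applies to every admissible function, so there exists $c\in K$ with $f(x_v)=c$ for every $v$. The polar divisor of $c$ has degree at most $2$, and $c$ vanishes to order at least $3$ at $\infty$. Hence $c=0$, and every $x_v$ is a point at infinity. This is impossible at the place $t=0$, where $t(t-1)$ is not a square.
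\end{proof}

\begin{thebibliography}{99}

\bibitem{BV} F.~Bernasconi, D.~Valloni, \textit{Brauer--Manin obstruction from failure of Kodaira vanishing in positive characteristic}, arXiv:2605.28278.

\bibitem{BLR} S.~Bosch, W.~L\"utkebohmert, M.~Raynaud, \textit{N\'eron models}, Springer, 1990.

\bibitem{Cesnavicius} K.~\v{C}esnavi\v{c}ius, \textit{Poitou--Tate without restrictions on the order}, Math. Res. Lett. 22 (2015).

\bibitem{CTS} J.-L.~Colliot-Th\'el\`ene, A.~N.~Skorobogatov, \textit{The Brauer--Grothendieck group}, Springer, 2021.

\bibitem{CVconstant} B.~Creutz, J.~F.~Voloch, \textit{The Brauer--Manin obstruction for constant curves over global function fields}, arXiv:1909.10102.

\bibitem{CV} B.~Creutz, J.~F.~Voloch, \textit{The Brauer--Manin obstruction for nonisotrivial curves over global function fields}, arXiv:2308.13075.

\bibitem{GS} P.~Gille, T.~Szamuely, \textit{Central simple algebras and Galois cohomology}, Cambridge University Press, 2006.

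\bibitem{HV} D.~Harari, J.~F.~Voloch, \textit{Descent obstructions and Brauer--Manin obstruction in positive characteristic}, J. Inst. Math. Jussieu 12 (2013).

\bibitem{IIL} K.~Ito, T.~Ito, C.~Liedtke, \textit{Deformations of rational curves in positive characteristic}, J. Reine Angew. Math. 769 (2020).

\bibitem{Jeong} S.~Jeong, \textit{Rational points on algebraic curves that change genus}, J. Number Theory 67 (1997).

\bibitem{Lazard} M.~Lazard, \textit{Groupes analytiques $p$-adiques}, Publ. Math. IH\'ES 26 (1965).

\bibitem{Milne} J.~S.~Milne, \textit{Elements of order $p$ in the Tate--\v{S}afarevi\v{c} group}, Bull. London Math. Soc. 2 (1970).

\bibitem{Poonen} B.~Poonen, \textit{Heuristics for the Brauer--Manin obstruction for curves}, Experiment. Math. 15 (2006).

\bibitem{PV} B.~Poonen, J.~F.~Voloch, \textit{The Brauer--Manin obstruction for subvarieties of abelian varieties over function fields}, Ann. of Math. 171 (2010).

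\bibitem{Raynaud} M.~Raynaud, \textit{Sp\'ecialisation du foncteur de Picard}, Publ. Math. IH\'ES 38 (1970).

\bibitem{Schroeer} S.~Schr\"oer, \textit{Singularities appearing on generic fibers of morphisms between smooth schemes}, Michigan Math. J. 56 (2008).

\bibitem{SerreCongruence} J.-P.~Serre, \textit{Sur les groupes de congruence des vari\'et\'es ab\'eliennes. II}, Izv. Akad. Nauk SSSR Ser. Mat. 35 (1971).

\bibitem{SerreLocal} J.-P.~Serre, \textit{Local fields}, Springer, 1979.

\bibitem{Stoll} M.~Stoll, \textit{Finite descent obstructions and rational points on curves}, Algebra Number Theory 1 (2007).

\bibitem{Tate} J.~Tate, \textit{Genus change in inseparable extensions of function fields}, Proc. Amer. Math. Soc. 3 (1952).

\bibitem{Voloch} J.~F.~Voloch, \textit{A Diophantine problem on algebraic curves over function fields of positive characteristic}, Bull. Soc. Math. France 119 (1991).

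\bibitem{Weil} A.~Weil, \textit{Basic number theory}, Springer, 1967.

\end{thebibliography}

\end{document}
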